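\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\dof}{dof}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trace}{trace}

\begin{document}

\title{On Stress Matrices of Arbitrary Rank and Bar Frameworks in General Position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf AMS classification:} 52C25, 05C62, 90C22.

\noindent {\bf Keywords:} Bar frameworks, universal rigidity, dimensional rigidity, stress matrices, general position, degrees of freedom.

\begin{abstract}
A bar framework $G(p)$ in $\R^r$ is a graph whose $n$ nodes are placed at points that affinely span $\R^r$. The squared distance matrices of all frameworks with the same edge lengths, in all dimensions, form a convex set. Its dimension is the number of degrees of freedom of $G(p)$, and $G(p)$ is universally rigid when this number is zero.

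Alfakih and Ye proved that a framework in general position with a positive semidefinite stress matrix of rank $n-r-1$ is universally rigid. We extend their theorem to every rank. If the rank is $n-r-1-k$ and all degrees are at least $r$, then there are at most $2k^2n/(n-r)$ degrees of freedom. For $n>4^kr$ the largest possible number is exactly $\min\{k^2,\lfloor k(k+r+1)/2\rfloor\}$. We also show that the stress hypothesis of their theorem can be weakened to dimensional rigidity if and only if $r\le2$.
\end{abstract}

\section{Introduction}

A {\em bar framework} $G(p)$ in $\R^r$, $r\ge1$, consists of a simple graph $G$ on the node set $[n]=\{1,\ldots,n\}$ and points $p^1,\ldots,p^n$ whose affine hull is $\R^r$. We do not require $G$ to be connected. Let $h$ denote the largest number of nodes whose points lie on one hyperplane, so that $r\le h\le n-1$. The framework is in {\em general position} if $h=r$, that is, if any $r+1$ of its points are affinely independent.

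Let $D_p$ be the matrix with entries $\|p^i-p^j\|^2$. A framework $G(q)$, in a Euclidean space of any dimension, is {\em equivalent} to $G(p)$ if $D_q$ and $D_p$ agree on the edges of $G$. The set
\[
\cF=\{D_q-D_p:\ G(q)\mbox{ is equivalent to }G(p)\}
\]
is convex. It is called the Cayley configuration spectrahedron in \cite{alf17}. We call its dimension the number of {\em degrees of freedom} of $G(p)$ and denote it by $\dof G(p)$.

The framework is {\em universally rigid} if $\dof G(p)=0$. Any framework can be made universally rigid by adding $\dof G(p)$ bars, because that many suitably chosen entries determine a matrix in the linear span of $\cF$. Finally, $G(p)$ is {\em dimensionally rigid} if no equivalent framework has an affine hull of dimension greater than $r$.

\subsection{Stress Matrices and Degrees of Freedom}

Let $\cA\subseteq\R^n$ be the $(r+1)$-dimensional space of vectors $(f(p^1),\ldots,f(p^n))$, where $f$ is an affine function on $\R^r$. A {\em stress matrix} of $G(p)$ is a symmetric $n\times n$ matrix $S$ whose null space contains $\cA$ and such that $S_{ij}=0$ for all distinct non-adjacent nodes $i,j$. Its rank is $n-r-1-k$ for some $k\ge0$, which we call the {\em deficiency} of $S$.

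Positive semidefinite stress matrices of deficiency zero have been the standard tool for proving universal rigidity since the work of Connelly \cite{con82}. Such a matrix forces every equivalent framework to be an affine image of $G(p)$. In general position nothing else needs to be checked.

\begin{thm}[Alfakih and Ye \cite{ay13}]\label{AY}
A framework on $n\ge r+2$ nodes in general position in $\R^r$ is universally rigid if it has a positive semidefinite stress matrix of deficiency $0$.
\end{thm}

Call $G(p)$ {\em locally spanning} if each node together with its neighbors affinely spans $\R^r$. In general position this just says that all degrees are at least $r$. It holds automatically in Theorem~\ref{AY}, where all degrees are at least $r+1$ \cite{alf07,ay13}.

\begin{thm}[Alfakih and Nguyen \cite{an13}]\label{AN}
Theorem~\ref{AY} remains true when general position is replaced by the assumption that $G(p)$ is locally spanning.
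\end{thm}

For deficiency $0$ and connected $G$, Connelly, Gortler and Theran \cite{cgt18} gave an exact criterion: universal rigidity fails if and only if all nodes and bars lie on one quadric. For a positive semidefinite stress matrix $S$ of arbitrary deficiency, Alfakih \cite{alf17} showed that $SY=0$ for every $Y\in\cF$. Hence the framework is universally rigid if $S$ has the Strong Arnold Property. Connelly and Gortler \cite{cg15} characterized dimensional rigidity by sequences of stresses.

These results do not say how much flexibility is possible for a given deficiency $k\ge1$. Counting the parameters in Alfakih's equation gives $\dof G(p)\le\binom{r+k+1}{2}$, which grows with the dimension. Our main result shows that the deficiency alone controls the flexibility, unless most of the nodes lie on a hyperplane.

\begin{thm}\label{main}
Let $G(p)$ be a locally spanning framework on $n$ nodes in $\R^r$ with a positive semidefinite stress matrix of rank $n-r-1-k$. Then:
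\begin{enumerate}
\item $\dof G(p)\le k(k+r+1)/2$.
\item $\dof G(p)\le 2k^2n/(n-h)$.
\item If the points of $p$ cannot be covered by $4^k$ hyperplanes, in particular if $n>4^kh$, then $\dof G(p)\le k^2$.
\end{enumerate}
\end{thm}

Theorems~\ref{AY} and~\ref{AN} are the case $k=0$. The local spanning assumption cannot be dropped: a node of degree one attached to a spanning clique gives $k=1$ and $r$ degrees of freedom. The next theorem supplies lower bounds.

\begin{thm}\label{sharp}
Let $r,k\ge1$ and $n\ge r+k+1$. Let $\mu(n,r,k)$ be the maximum of $\dof G(p)$ over all frameworks on $n$ nodes in general position in $\R^r$ that have minimum degree at least $r$ and a positive semidefinite stress matrix of deficiency $k$. Then:
\begin{enumerate}
\item $\mu(n,r,k)\ge\min\{k^2,\lfloor k(k+r+1)/2\rfloor\}$, with equality if $n>4^kr$.
\item If $n-r-1-k$ is positive and even, then
\[
\mu(n,r,k)\ge k^2\left\lfloor\frac{n}{n-r+k-1}\right\rfloor .
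\]
\end{enumerate}
\end{thm}

Thus Theorem~\ref{main} is exact for every $r$ and $k$ once $n>4^kr$. The second lower bound shows that some hypothesis on the size is needed for the bound $k^2$. When it applies and $k\le r+1$, it also shows that $2k^2n/(n-r)$ is within a factor $8$ of the truth. We do not determine $\mu(n,r,k)$ exactly for $n\le4^kr$, and we do not claim that the threshold $4^k$ is optimal.

The stress matrix in Theorem~\ref{AY} certifies dimensional rigidity, which is necessary for universal rigidity. The strongest possible version of that theorem would therefore assume only dimensional rigidity and general position. We settle this version in every dimension.

\begin{thm}\label{dim}
Consider frameworks on $n\ge r+2$ nodes in $\R^r$.
\begin{enumerate}
\item If $G(p)$ is dimensionally rigid and locally spanning, and has a stress matrix of deficiency $k$ (of any signature), then $\dof G(p)\le k$.
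\item For every $k\ge1$ and $r\ge3k$, equality is attained by a framework on $3r$ nodes in general position whose stress matrix is positive semidefinite.
\item Dimensional rigidity implies universal rigidity for all frameworks in general position in $\R^r$ if and only if $r\le2$.
\end{enumerate}
\end{thm}

Part 1 follows easily from the method of \cite{cgt18}, and the main content is the construction in Part 2. It shows that for $r\ge3$ the rank in Theorem~\ref{AY} cannot be lowered by one, even for dimensionally rigid frameworks.

By contrast, the position hypothesis of Theorem~\ref{AY} is needed at one point only. The following observation can also be deduced from the criterion of \cite{cgt18}.

\begin{thm}\label{one}
Let $G(p)$ have a positive semidefinite stress matrix of deficiency $0$. Suppose that $p^2,\ldots,p^n$ affinely span $\R^r$ and that no hyperplane spanned by some of them contains $p^1$. Then $G(p)$ is universally rigid.
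\end{thm}

Theorem~\ref{main} is proved in Section~\ref{secmain}, Theorem~\ref{sharp} in Section~\ref{secsharp}, and the last two theorems in Section~\ref{secdim}.

\section{Preliminaries}

We first reduce the problem to one about a linear space of matrices. Let $e\in\R^n$ be the all-ones vector, and let $N[i]$ consist of node $i$ and its neighbors. We say that a set of nodes {\em spans} if its points affinely span $\R^r$. The support $\supp U$ of a subspace $U\subseteq\R^n$ is the set of nodes at which some vector of $U$ is non-zero.

Fix a stress matrix $S$ of deficiency $k$ and let $K$ be its null space. Then $\cA$ has codimension $k$ in $K$. For $I\subseteq[n]$ put
\[
K(I)=\{x\in K:\ x_i=0\mbox{ for all }i\in I\}.
\]

\begin{lem}\label{span}
If $I$ spans, then $K(I)\cap\cA=\{0\}$ and $\dim K(I)\le k$.
\end{lem}

\begin{proof}
An affine function that vanishes on a spanning set is zero. Hence $K(I)$ embeds in $K/\cA$.
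\end{proof}

Let $\cY$ be the space of symmetric $n\times n$ matrices $Y$ such that
\[
SY=0\quad\mbox{and}\quad Y_{ij}=0\mbox{ whenever }j\in N[i].
\]
Row $i$ of such a matrix lies in $K(N[i])$. The Strong Arnold Property of $S$ is the statement $\cY=\{0\}$. We write $P$ and $Q$ for the matrices whose rows are the points of $p$ and $q$. The next lemma is due to Alfakih \cite{alf17}, and we include its short proof.

\begin{lem}\label{sub}
Let $G(q)$ be equivalent to $G(p)$.
\begin{enumerate}
\item If $S$ is positive semidefinite, then $SQ=0$.
\item If $SQ=0$, then $D_q-D_p\in\cY$.
\end{enumerate}
In particular, $\dof G(p)\le\dim\cY$ when $S$ is positive semidefinite.
\end{lem}

\begin{proof}
Since $Se=0$, we have $\trace(Q^TSQ)=-\sum_{i<j}S_{ij}\|q^i-q^j\|^2$. Only edges contribute to this sum, so it equals $\trace(P^TSP)=0$. This gives Part 1.

For Part 2, put $g_i=\|q^i\|^2-\|p^i\|^2$. Then
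\begin{equation}\label{Yform}
Y:=D_q-D_p=ge^T+eg^T-2(QQ^T-PP^T),
\end{equation}
so $SY=(Sg)e^T$. The diagonal of $SY$ is zero, because $S_{ij}Y_{ij}=0$ for all $i,j$. Hence $Sg=0$ and $SY=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

Throughout this section $G(p)$ is locally spanning. We bound $\dim\cY$ by forcing rows to vanish one at a time, in the spirit of the classical proof of Castelnuovo's bound on quadrics by successive projections. Each row costs at most $k$ linear conditions. By symmetry, it also lowers the cost of every row in its support.

For $I\subseteq[n]$, let $\cY(I)$ consist of the matrices in $\cY$ whose rows indexed by $I$ are zero. Let $R_I(j)$ be the space of $j$th rows of these matrices, and put $c_I(j)=\dim R_I(j)$. Since $R_I(j)\subseteq K(I\cup N[j])$, Lemma~\ref{span} gives
\begin{equation}\label{cost}
c_I(j)\le k .
\end{equation}

\begin{lem}\label{rows}
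Let $I\subseteq[n]$ and $j,l\in[n]$.
\begin{enumerate}
\item $\dim\cY(I)=c_I(j)+\dim\cY(I\cup\{j\})$.
\item $c_{I\cup\{j\}}(l)\le c_I(l)$, and the inequality is strict if $l\in\supp R_I(j)$.
\item If $w=\dim K(I)$, then $\dim\cY(I)\le\min\{\binom w2,\ kw/2\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part 1 is the rank-nullity theorem. For Part 2, note that $R_{I\cup\{j\}}(l)$ is a subspace of $R_I(l)$ whose vectors vanish at $j$. If $l\in\supp R_I(j)$, then some $Y\in\cY(I)$ has $Y_{lj}=Y_{jl}\ne0$, so this subspace is proper.

For Part 3, choose a set $B$ of $w$ nodes such that restriction to $B$ is injective on $K(I)$. All rows of a matrix $Y\in\cY(I)$ lie in $K(I)$. If $Y$ vanishes on $B\times B$, then its rows indexed by $B$ are zero. By symmetry every row then vanishes on $B$, so $Y=0$. Since the diagonal of $Y$ is zero, the functionals $Y\mapsto Y_{ij}$, with $i<j$ in $B$, span the dual space of $\cY(I)$.

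Select a basis among these functionals and view it as the edge set of a simple graph on $B$. The edges at node $i$ are independent functionals of row $i$, so there are at most $k$ of them by (\ref{cost}). Hence the graph has at most $\min\{\binom w2,kw/2\}$ edges.
\end{proof}

The next lemma provides weights under which every row space has a large support. We write $\lambda(B)=\sum_{i\in B}\lambda_i$.

\begin{lem}\label{weights}
Let $k\ge1$ and $d=n-h$. There are numbers $\lambda_1,\ldots,\lambda_n\ge0$ with $\lambda([n])\le2kn/d$ such that
\[
\lambda(\supp U)\ge\dim U
\]
for every subspace $U\subseteq K$ of dimension at most $k$.
\end{lem}

\begin{proof}
Let $K_A=K([n]\setminus A)$ be the space of vectors of $K$ supported in $A$, and put $u(A)=\dim K_A$. If $|A|<d$, then the complement of $A$ has more than $h$ nodes and therefore spans. In that case $u(A)\le k$.

Among the sets with $|A|<d$, choose $A$ to minimize
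\[
\alpha=\frac{2k-u(A)}{d-|A|}.
\]
Comparison with the empty set gives $0<\alpha\le2k/d$. Choose $J\subseteq A$ with $|J|=u(A)$ such that restriction to $J$ is injective on $K_A$. Set $\lambda_i=1$ on $J$, $\lambda_i=0$ on $A\setminus J$, and $\lambda_i=\alpha$ outside $A$. Then
\[
\lambda([n])=u(A)+\alpha(n-|A|)=2k+\alpha(n-d)\le 2kn/d .
\]

Now let $U\subseteq K$ have dimension at most $k$ and support $B$. We have $\lambda(B)=|B\cap J|+\alpha|B\setminus A|$. Restriction to $B\cap J$ is injective on $U\cap K_A$, so $|B\cap J|\ge\dim(U\cap K_A)$. It remains to prove
\begin{equation}\label{rest}
\alpha|B\setminus A|\ge\dim U-\dim(U\cap K_A).
\end{equation}
If $|A\cup B|\ge d$, the left side is at least $\alpha(d-|A|)=2k-u(A)\ge k$, and (\ref{rest}) holds. Otherwise the minimality of $\alpha$ gives
\[
2k-u(A\cup B)\ge\alpha(d-|A\cup B|)=2k-u(A)-\alpha|B\setminus A| .
\]
Thus $\alpha|B\setminus A|\ge u(A\cup B)-u(A)\ge\dim(U+K_A)-\dim K_A$, which is (\ref{rest}).
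\end{proof}

To obtain the exact constant $k^2$, we choose the order of the rows adaptively.

\begin{lem}\label{select}
Suppose that the points of $p$ cannot be covered by $4^k$ hyperplanes. Then there are a set $J\subseteq[n]$ and an integer $b$, $0\le b\le k$, such that
\[
\dim\cY-\dim\cY(J)\le k^2-\binom{k-b}{2}
\quad\mbox{and}\quad \dim K(J)\le k-b .
\]
\end{lem}

\begin{proof}
We maintain sets $I,L\subseteq[n]$ and integers $c,t\in\{0,\ldots,k\}$ such that:
\begin{enumerate}
\item[(a)] $c_I(l)\le c$ for all $l\in L$;
\item[(b)] $\dim K(L)\ge t$;
\item[(c)] the points of $L$ cannot be covered by $2^{c+k-t}$ hyperplanes.
\end{enumerate}
Initially $I=\emptyset$, $L=[n]$, $c=k$ and $t=0$. We stop when $\cY(I)=\cY(I\cup L)$.

If we have not stopped, there are $Y\in\cY(I)$, $l\in L$ and $j\in[n]$ with $Y_{lj}\ne0$. In particular $c\ge1$. Choose such a triple, with $j\in L$ if this is possible. Split $L$ into
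\[
L_0=\{i\in L:Y_{ji}=0\},\qquad L_1=\{i\in L:Y_{ji}\ne0\}.
\]
By (c), one of these sets cannot be covered by $2^{c+k-t-1}\ge1$ hyperplanes.

Suppose first that $L_0$ is such a set. Row $j$ of $Y$ lies in $K(L_0)$ but not in $K(L)$, so $\dim K(L_0)\ge t+1$. Since $L_0$ spans, $t+1\le k$. We replace $(L,t)$ by $(L_0,t+1)$, which preserves (a)--(c).

Otherwise we {\em select} $j$, that is, we replace $(I,L,c)$ by $(I\cup\{j\},L_1,c-1)$. This preserves (a) by Lemma~\ref{rows}, and it clearly preserves (b) and (c). The selection lowers $\dim\cY(I)$ by its cost $c_I(j)$. In terms of the values before the replacement, there are two kinds of selection.
\begin{itemize}
\item An {\em inner} selection has $j\in L$. Its cost is at most $c$.
\item An {\em outer} selection has $j\notin L$. Its cost is at most $k$. By our rule of choice, $Y$ vanishes on $L\times L$. So row $l$ of $Y$ is a vector of $K(I\cup L)$ that is non-zero at $j$.
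\end{itemize}

The process stops, because $c+k-t$ decreases at every step. Let $I,L$ now be the final sets, put $J=I\cup L$, and let $j_1,\ldots,j_b$ be the outer selections in order. There are at most $k-b$ inner selections, and they occur at distinct values of $c$ in $\{1,\ldots,k\}$. Therefore
\[
\dim\cY-\dim\cY(J)\le bk+\sum_{c=b+1}^{k}c=k^2-\binom{k-b}{2}.
\]

During the process $L$ only shrinks and $I$ only grows. So the $s$th outer selection provides a vector of $K(L)$ that vanishes at $j_1,\ldots,j_{s-1}$ but not at $j_s$. The coordinates $j_1,\ldots,j_b$ are thus independent functionals on $K(L)$. Since $L$ spans, $\dim K(J)\le\dim K(L)-b\le k-b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma~\ref{sub} it suffices to bound $\dim\cY$. Part 3 of Lemma~\ref{rows} with $I=\emptyset$ gives $\dim\cY\le k(k+r+1)/2$. This proves Part 1 and disposes of the case $k=0$.

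For Part 2, take the weights of Lemma~\ref{weights} and put $\Psi(I)=\sum_l\lambda_lc_I(l)$. By (\ref{cost}) and Lemmas~\ref{rows} and~\ref{weights},
\begin{align*}
\Psi(I)-\Psi(I\cup\{j\})&\ge\lambda(\supp R_I(j))\\
&\ge c_I(j)=\dim\cY(I)-\dim\cY(I\cup\{j\}).
\end{align*}
Summing over $j=1,\ldots,n$ with $I=\{1,\ldots,j-1\}$, we obtain
\[
\dim\cY\le\Psi(\emptyset)\le k\,\lambda([n])\le\frac{2k^2n}{n-h}.
\]

For Part 3, take $J$ and $b$ from Lemma~\ref{select}. Part 3 of Lemma~\ref{rows} gives $\dim\cY(J)\le\binom{k-b}{2}$, and hence $\dim\cY\le k^2$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{secsharp}

The first example is a clique with $k$ loosely attached nodes. The second has many independent flexes that share the same $k$ extra dimensions.

\begin{proof}[Proof of Part 1]
Let $p$ be any configuration in general position. Join the first $n-k\ge r+1$ nodes into a clique, and let $X$ be the set of the other $k$ nodes.
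\begin{itemize}
\item If $k\le r+1$, make $X$ a clique and join each of its nodes to the nodes $1,\ldots,r+1-k$.
\item If $k\ge r+2$, put on $X$ a graph in which all degrees are $r$, except for one degree $r+1$ when $kr$ is odd (a Harary graph).
\end{itemize}
The minimum degree of the resulting graph is at least $r$. The number $\nu$ of edges meeting $X$ is $\binom k2+k(r+1-k)$ in the first case and $\lceil kr/2\rceil$ in the second. The orthogonal projection onto the space of affine dependencies of $p^1,\ldots,p^{n-k}$, padded with zeros, is a positive semidefinite stress matrix of rank $n-k-r-1$.

Consider configurations in $\R^r\times\R^k$ with $q^i=(p^i,0)$ for $i\notin X$ and $q^i=(x^i,v^i)$ for $i\in X$. Let $\Gamma$ be the Gram matrix of the $v^i$. The entries of $D_q$ are polynomials in $(x,\Gamma)$. They determine $(x,\Gamma)$, because the nodes outside $X$ span.

Equivalence to $G(p)$ amounts to $\nu$ equations in $(x,\Gamma)$. We claim that their gradients with respect to $x$ are independent at $x^i=p^i$, $\Gamma=0$. Indeed, a linear relation among them is a weighting $\omega$ of the $\nu$ edges with $\sum_j\omega_{ij}(p^i-p^j)=0$ for each $i\in X$. By general position, $\omega$ vanishes on the edges at any node of $X$ of degree $r$. Each of the $\nu$ edges has such an end.

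Let $\Gamma$ range over all symmetric matrices. By the implicit function theorem, the solutions near this point form a manifold of dimension $kr+\binom{k+1}2-\nu$, on which $\Gamma$ takes all sufficiently small values. The part where $\Gamma$ is positive definite is non-empty and open, and it maps continuously and injectively into $\cF$. Hence
\[
\dof G(p)\ge kr+\binom{k+1}{2}-\nu=
\begin{cases}k^2&\mbox{if }k\le r+1,\\ \lfloor k(k+r+1)/2\rfloor&\mbox{if }k\ge r+2.\end{cases}
\]
Equality for $n>4^kr$ follows from Theorem~\ref{main}.
\end{proof}

For Part 2 we turn an orthogonal representation of a graph \cite{lss89} into a stress matrix by diagonal scaling, as in \cite{alf17c}. Here and in Section~\ref{secdim} we use the following standard fact. On a connected real analytic manifold, finitely many analytic functions, none identically zero, are simultaneously non-zero on a dense set.

\begin{proof}[Proof of Part 2]
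Write $n-r-1-k=2m$ and $\beta=\lfloor n/(2m+2k)\rfloor$. We need a framework with at least $\beta k^2$ degrees of freedom. We may assume $\beta\ge1$, which means $k\le r+1$. Choose disjoint sets $A_1,B_1,\ldots,A_\beta,B_\beta$ of $m+k$ nodes each, and call them classes. The missing edges of $G$ are the pairs with one node in $A_t$ and the other in $B_t$, for some $t$. All degrees are at least $n-1-m-k=r+m$.

Choose $O_1,\ldots,O_\beta\in SO(2m)$ and assign vectors $z^i\in\R^{2m}$ to the nodes as follows. Put $z^i=O_t(w^i,0)$ for $i\in A_t$ and $z^i=O_t(0,w^i)$ for $i\in B_t$, where $w^i\in\R^m$. The remaining $z^i$ are arbitrary.

Given $2m$ nodes with at most $m$ in each class, we can choose these parameters so that their vectors form the standard basis. So we can fix parameters for which every such set of nodes gives a basis. Any $2m+k$ nodes contain such a set. Indeed, either two classes contribute at least $m$ nodes each, or we need to discard at most $k$ nodes from a single class. Thus any $2m+k$ of the $z^i$ span $\R^{2m}$.

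The Gram matrix $\hat S$ of the $z^i$ is positive semidefinite of rank $2m$, and it vanishes on the missing edges. Its null space $\hat K$ is the space of linear dependencies of the $z^i$, of dimension $r+1+k$. A vector of $\hat K$ can be prescribed arbitrarily on any $r+1$ nodes, because the other $2m+k$ vectors span. Call an $n\times(r+1)$ matrix with columns in $\hat K$ {\em good} if all its maximal minors and all entries of its last column are non-zero. The good matrices are therefore dense among the matrices with columns in $\hat K$.

Each class supports $k$ independent vectors of $\hat K$. Let $X_t$ and $X'_t$ be $n\times k$ matrices having such vectors as columns, for $A_t$ and $B_t$ respectively. The space
\[
\cW=\Big\{\sum_{t}\big(X_tC_t(X'_t)^T+X'_tC_t^TX_t^T\big):\ C_t\in\R^{k\times k}\Big\}
\]
has dimension $\beta k^2$, and its matrices are supported on the missing edges. It contains $Y_0=X_+X_+^T-X_-X_-^T$, where $X_\pm=X_1\pm X'_1$.

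Choose $Z$ so that the columns of $[X_+\ X_-\ Z]$ form a basis of $\hat K$, and put $M_0=[2X_-\ Z]$. This matrix has $r+1$ columns, and
\[
M_0M_0^T+Y_0=X_+X_+^T+3X_-X_-^T+ZZ^T
\]
is positive definite on $\hat K$. Fix a good matrix $M$ close to $M_0$. For all $Y\in\cW$ close to $Y_0$, the matrix $MM^T+Y$ is positive definite on $\hat K$ and has its columns in $\hat K$. So it is positive semidefinite.

Let $\Delta$ be the diagonal matrix formed from the last column of $M$, and define $p$ by $\Delta^{-1}M=[P\ e]$. Then $p$ is in general position, and $\Delta\hat S\Delta$ is a positive semidefinite stress matrix of $G(p)$ of deficiency $k$. For $Y$ as above,
\[
\Delta^{-1}(MM^T+Y)\Delta^{-1}=PP^T+ee^T+\Delta^{-1}Y\Delta^{-1}
\]
is the Gram matrix of a configuration $q$ with $D_q-D_p=-2\Delta^{-1}Y\Delta^{-1}$. Hence $\dof G(p)\ge\dim\cW=\beta k^2$.
\end{proof}

\section{Proofs of Theorems \ref{dim} and \ref{one}}\label{secdim}

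We begin with the example for Theorem~\ref{dim}. It consists of three simplices in parallel hyperplanes, with corresponding nodes joined by triangles.

Let $k\ge1$ and $r\ge3k$. The nodes of $G$ are the pairs $(i,j)$ with $1\le i\le r$ and $j\in\{-1,0,1\}$. Two nodes are adjacent if they agree in one coordinate. Thus $n=3r$ and all degrees are $r+1$.

Index the coordinates of $\R^3$ by $j=-1,0,1$, and put $y=(-1,0,1)^T$. Let $F\in SO(r)$ have columns $f^0,\ldots,f^{r-1}$. Put $g^0=\cdots=g^k=(1,1,1)^T$, and let $g^{k+1},\ldots,g^{r-1}\in\R^3$ be parameters. Let $M$ be the $3r\times(r+1)$ matrix with columns
\[
f^0\otimes y,\quad f^0\otimes g^0,\quad f^1\otimes g^1,\quad\ldots,\quad f^{r-1}\otimes g^{r-1}.
\]

\begin{lem}\label{gp}
For a dense set of parameters $(F,g^{k+1},\ldots,g^{r-1})$, all entries of $f^0$ and all maximal minors of $M$ are non-zero.
\end{lem}

\begin{proof}
No entry of $f^0$ vanishes identically, so it suffices to make each minor non-zero separately. Fix a set $U$ of $r+1$ nodes and let $U_i=\{j:(i,j)\in U\}$. At least $k+1$ of these sets are non-empty, since $r+1>3k$. One of them, say $U_{i_0}$, has at least two elements.

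We can therefore partition $\{0,\ldots,r-1\}$ into sets $C_i$, one for each non-empty $U_i$, with the following properties:
\begin{itemize}
\item $|C_{i_0}|=|U_{i_0}|-1$, and $|C_i|=|U_i|$ for $i\ne i_0$;
\item $0\in C_{i_0}$, and $0,1,\ldots,k$ lie in different parts.
\end{itemize}
Let row $i$ of $F$ be the normalized indicator vector of $C_i$. Complete these rows to an orthogonal matrix, and change the sign of one row if its determinant is negative.

The submatrix of $M$ with rows $U$ is now block diagonal. Up to a non-zero factor, block $i$ has as columns the restrictions to $U_i$ of the vectors $g^s$ with $s\in C_i$, together with that of $y$ if $i=i_0$. Its prescribed columns are at most one all-ones column and, if $i=i_0$, the column $y$. These are independent on $U_i$. The other columns are free parameters, so every block can be made non-singular.
\end{proof}

Take parameters as in Lemma~\ref{gp}, with $g^{k+1},\ldots,g^{r-1}$ close to $(1,2,1)^T$. Put $a^i_s=f^s_i/f^0_i$. In coordinates $x_0,\ldots,x_{r-1}$ on $\R^r$, define
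\begin{equation}\label{example}
p^{ij}=\big(j,\ a^i_1,\ldots,a^i_k,\ g^{k+1}_ja^i_{k+1},\ldots,g^{r-1}_ja^i_{r-1}\big).
\end{equation}
Up to the order of the columns, row $(i,j)$ of $M$ is $f^0_i\,(p^{ij},1)$. Hence $p$ is in general position.

\begin{lem}\label{stress}
The framework (\ref{example}) has a positive semidefinite stress matrix of deficiency $k$. Its null space is spanned by $\cA$ and the $k$ vectors with entries $j\,a^i_s$, $1\le s\le k$.
\end{lem}

\begin{proof}
Let $z=(1,-2,1)^T$. For $g\in\R^3$ with no zero entry, define
\[
T(g)=zz^T-(z^Tg)\,\diag(z_j/g_j).
\]
Then $T(g)g=0$. For $g=(1,1,1)^T$ we get $T(g)=zz^T$, whose null space is spanned by $g$ and $y$. For $g=(1,2,1)^T$ we get
\[
T(g)=\begin{bmatrix}3&-2&1\\-2&2&-2\\1&-2&3\end{bmatrix},
\]
with eigenvalues $0,2,6$. So $T(g)$ is positive semidefinite of rank $2$ for all $g$ near $(1,2,1)^T$.

It follows that
\[
\hat S=\sum_{s=0}^{r-1}f^s(f^s)^T\otimes T(g^s)
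\]
is positive semidefinite. Since the $f^s$ are orthonormal, its null space has a basis consisting of the columns of $M$ and the vectors $f^s\otimes y$, $1\le s\le k$. For $i\ne i'$ and $j\ne j'$, its entry at $((i,j),(i',j'))$ is $z_jz_{j'}\sum_sf^s_if^s_{i'}=0$. Let $\Delta$ be the diagonal matrix with entry $f^0_i$ at node $(i,j)$. Then $\Delta\hat S\Delta$ is the required stress matrix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dim}]
If $G(p)$ is dimensionally rigid, then every equivalent $G(q)$ is an affine image of it \cite{alf07,cg15}. Indeed, the points $(p^i,q^i)/\sqrt2$ also form an equivalent framework, so their affine hull has dimension $r$.

{\em Part 1.} Let $G(q)$ be equivalent to $G(p)$. The columns of $Q$ lie in $\cA$, so $SQ=0$, and $D_q-D_p\in\cY$ by Lemma~\ref{sub}. By (\ref{Yform}), all rows of $D_q-D_p$ are congruent modulo $\cA$. Both properties pass to every $Y$ in the linear span of $\cF$. If the first row of such a $Y$ is zero, then row $i$ lies in $\cA\cap K(N[i])=\{0\}$ for every $i$. So $Y$ is determined by its first row, which lies in the space $K(N[1])$ of dimension at most $k$.

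{\em Part 2.} Let $G(q)$ be equivalent to the framework (\ref{example}). By Lemmas~\ref{sub} and~\ref{stress}, there are a matrix $\Lambda$ and vectors $v^0,\ldots,v^k$ such that
\[
q^{ij}=v^0+\Lambda p^{ij}+j\sum_{s=1}^ka^i_sv^s .
\]
Fix $j$. The $r$ nodes $(i,j)$ form a clique, and their points affinely span the hyperplane $x_0=j$. Hence the affine map $x\mapsto v^0+\Lambda x+j\sum_{s=1}^kx_sv^s$ is an isometry on this hyperplane. If $u^s$ is the unit vector of the coordinate $x_s$, this gives
\[
\|\Lambda u^s+jv^s\|^2=1\qquad(j=-1,0,1;\ \ 1\le s\le k).
\]
Adding the equations for $j=\pm1$ and subtracting twice the one for $j=0$, we get $v^s=0$. (The same mechanism makes the ladder example of \cite{cg15} dimensionally rigid.) So $q$ is an affine image of $p$, and $G(p)$ is dimensionally rigid.

Every edge vector of (\ref{example}) satisfies either $x_0=0$ or $x_1=\cdots=x_k=0$. So the quadratic forms $x_0x_1,\ldots,x_0x_k$ vanish on all edge vectors. If $\Phi$ is the matrix of a small linear combination of these forms, then $(I_r+\Phi)^{1/2}$ maps $G(p)$ to an equivalent framework $G(q)$. The map $\Phi\mapsto D_q-D_p$ is linear and injective. Thus $\dof G(p)\ge k$, and Part 1 gives equality.

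{\em Part 3.} For $r\ge3$, Part 2 with $k=1$ is a counterexample. Now let $r\le2$, and let $G(p)$ be dimensionally rigid and in general position.

Every degree is at least $r+1$. Otherwise some node lies outside the affine hull of its neighbors. It can then be moved out of $\R^r$ without changing any edge length, while the other $n-1\ge r+1$ points still span $\R^r$.

If $q^i=\Lambda p^i+v$ is equivalent to $p$, then the quadratic form with matrix $\Lambda^T\Lambda-I_r$ vanishes on all edge vectors. For $r=1$ these include a non-zero vector. For $r=2$ they include three pairwise non-parallel vectors at one node. In both cases the form is zero, so $D_q=D_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Here $K=\cA$. Every proper affine subspace spanned by some of $p^2,\ldots,p^n$ extends to a hyperplane spanned by some of them. So an affine dependency supported in a hyperplane has coefficient zero at node $1$.

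Suppose that $0\ne Y\in\cY$, and let $I$ be the set of indices of the zero rows of $Y$. For $i\notin I$, row $i$ of $Y$ is a non-zero affine function vanishing on $N[i]\cup I$. So this set lies in a hyperplane. Row $i$ of $S$ is an affine dependency supported in $N[i]$, and hence $S_{i1}=0$.

By symmetry, row $1$ of $S$ is supported in $I$, which lies in a hyperplane. Thus $S_{11}=0$, and the first column of $S$ is zero because $S$ is positive semidefinite. Then $(1,0,\ldots,0)^T\in K=\cA$, which is impossible since $p^2,\ldots,p^n$ span. Therefore $\cY=\{0\}$, and $G(p)$ is universally rigid by Lemma~\ref{sub}.
\end{proof}

\end{document}
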